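\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\g}{\mathfrak g}
\newcommand{\be}{\mathfrak b}
\newcommand{\co}{\mathcal O}
\newcommand{\ca}{\mathcal A}
\newcommand{\ck}{\mathcal K}
\newcommand{\cn}{\mathcal N}
\newcommand{\BC}{\mathbb C}
\newcommand{\bS}{\mathbf S}
\newcommand{\ev}{{\bar 0}}
\newcommand{\od}{{\bar 1}}
\newcommand{\esi}{\varepsilon}
\newcommand{\lb}{\lambda}
\newcommand{\Hs}{H^\bullet_{\rm sing}}
\newcommand{\Inv}{\mathsf I}
\newcommand{\Poi}{\mathsf p}
\newcommand{\rO}{\mathrm O}
\newcommand{\rU}{\mathrm U}
\newcommand{\red}{{\rm red}}
\DeclareMathOperator{\Ber}{Ber}
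\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\sdim}{sdim}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}
\setlength{\parskip}{3pt plus 3pt}
\vskip1ex

\title[Orthosymplectic super Grassmannians]
{Cohomology of orthosymplectic super Grassmannians and real Stiefel manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section*{Introduction}

\noindent
Let $G=OSp(m|2n)$ be the complex orthosymplectic supergroup, $\g$ its Lie superalgebra,
and $X$ a supervariety of isotropic flags in $\BC^{m|2n}$. This article is about the
$\g$-modules $H^i(X,\co_X)$. For an ordinary flag variety, they vanish if $i>0$. For a
supergroup, the analogue of Bott's theorem holds for typical weights \cite{pe}, and further
cases are treated in \cite{gs,co}. But the zero weight is almost always atypical, and much
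less is known about the structure sheaf. The global functions were found by Vishnyakova
\cite{vi}. For one special parabolic subgroup of $G$, the dimensions of all cohomology
groups were computed by D.~Grantcharov, N.~Grantcharov, Nakano and Wu \cite{ggnw}.

Sam and Snowden determined $H^\bullet(X,\co_X)$ for the Grassmannians of the general linear
and periplectic supergroups \cite{ss1,ss2}. They use a spectral sequence whose first page
consists of the syzygies of a Kempf collapsing \cite{ke,we}, and they prove that it
degenerates. The orthosymplectic Grassmannians are left open. As explained in
\cite[Introduction]{ss1}, the relevant syzygies are not known in general, and the spectral
sequence need not degenerate. (A factorisation theorem for Schur functors on these
Grassmannians, in a stable range, is announced in \cite{ss2}.) We find the composition
factors of $H^i(X,\co_X)$, for every $i$ and every orthosymplectic Grassmannian.

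We begin with arbitrary partial flags. Suppose that the superdimensions of all members of
the flag lie between $0$ and $m-2n-1$. We prove that $\g$ then acts trivially on
$H^\bullet(X,\co_X)$, and that this algebra is the singular cohomology of an explicit
homogeneous space of a compact orthogonal group (Theorem~\ref{thm:stable}). The isotropy
group need not be of maximal rank; for instance, real Stiefel manifolds occur. The
isomorphism holds because both sides are computed by the same Koszul complex. This is a
direct link between coherent and singular cohomology, of the kind asked for in \cite{ss1}.

We then turn to the remaining Grassmannians. Here non-trivial composition factors are always
present. They form an explicit list $L_1,L_2,\dots$, and the graded multiplicity of each
$L_k$, as well as that of the trivial module $L_0$, is a shift of the Poincar\'e polynomial of
\[
 (\text{an ordinary isotropic Grassmannian})\times(\text{a real Stiefel manifold}),
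\]
see Theorem~\ref{thm:main}. The proof does not compute the differentials of the spectral
sequence. The Casimir element leaves only one possibility for the extreme weight of a
non-trivial factor, and the extreme weight space is the cohomology of a smaller
Grassmannian. The trivial factors are counted by the invariants of the even subalgebra.
The classical theorem of Bott reduces these invariants to Theorem~\ref{thm:stable}.

In contrast to \cite{ss2}, the cohomology groups need not be semisimple
(Subsection~\ref{subs:ext}). We do not determine the extensions between their composition
factors in general.

\section{Notation}\label{sect:not}

Let $V=V_\ev\oplus V_\od$ be the orthogonal sum of an $m$-dimensional orthogonal space and a
$2n$-dimensional symplectic space. \emph{Either summand may be the even one}, since a change
of parity affects neither $G=OSp(V)$ nor the isotropic flags. The \emph{size} of the
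orthogonal summand is $m$, and the size of the symplectic summand is $2n+1$. We write
\begin{itemize}
\item $\alpha,\beta$ for the sizes of $V_\ev,V_\od$, respectively;
\item $\kappa=\alpha-\beta$ and $\mu(V)=\min\{\alpha,\beta\}$.
\end{itemize}
A change of parity reverses the signs of $\kappa$ and of all superdimensions
$\sdim E=\dim E_\ev-\dim E_\od$.

We have $G_\ev=O_m(\BC)\times Sp_{2n}(\BC)$, and $G^\circ$ is the identity component of $G$.
Modules are considered up to parity shift and up to twisting by a character of $G/G^\circ$.
A module is \emph{trivial} if $\g$ acts on it by zero. The class of a finite-dimensional
module $E$ in the Grothendieck group of $\g$-modules, with parity disregarded, is $[E]$.

The non-zero weights of $V_\ev$ and $V_\od$ are $\pm\esi_i$ and $\pm\delta_j$. The invariant
form is normalised by $(\esi_i,\esi_i)=1=-(\delta_j,\delta_j)$. The Casimir element $\Omega$
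then acts on $V$ by $\kappa$. Let $\be$ be the Borel subalgebra defined by the lexicographic
order in the basis $\esi_1,\delta_1,\esi_2,\delta_2,\dots$ (missing terms are skipped).

Let $\tau$ and $\tau'$ be the one-parameter subgroups that read off the coefficients of
$\esi_1$ and $\delta_1$, whenever these weights exist. For a simple $G$-module $L$, let $t(L)$
and $t'(L)$ be the largest weights of $\tau$ and $\tau'$ in $L$. Both numbers are
non-negative, because $\tau$ and $\tau'$ are $G_\ev$-conjugate to their inverses. If $mn\ne0$,
then $\g$ is simple; hence $t(L)=0$ only for trivial $L$.

Let $X=G/P$ be the supervariety of isotropic flags
$0=R_0\subset R_1\subset\dots\subset R_l\subset V$ of given dimensions. The same letters
denote the tautological bundles. Put
\[
 h_j=\sdim R_j,\qquad
 e_j=\min\{\dim (R_j/R_{j-1})_\ev,\ \dim (R_j/R_{j-1})_\od\},\qquad
 V^\natural=R_l^\perp/R_l,
\]
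and $\co(k)=\Ber(R_l^*)^{\otimes k}$. If $m>0$ and $\mu(V^\natural)=0$, then $X$ has two
isomorphic components, and we keep both. Otherwise $X$ is connected. The underlying ordinary
variety is $X_\red$. For $l=1$ and $\dim R_1=r|s$, we write $X=X_{r|s}(V)$ and $R=R_1$.

Finally, $\rO_a$ and $\rU_a$ are the compact orthogonal and unitary groups, $\Hs(Y)$ is the
singular cohomology of a space $Y$ with complex coefficients, and $\Poi(Y)\in\mathbb Z[q]$ is
its Poincar\'e polynomial. The Schur functor of a partition $\lb$ is $\bS_\lb$, and $\lb'$ is
the conjugate partition.

\section{First properties of composition factors}\label{sect:first}

\noindent
If $E$ is a $P$-module, then the formal sections of $G\times_PE$ at the base point form the
dual of $U(\g)\otimes_{U(\mathfrak p)}E^*$. This describes the action of central elements on
the sheaf of sections, hence on its cohomology. In particular, $\mathcal Z=U(\g)^G$ acts on
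$H^\bullet(X,\co_X)$ as it does on the trivial module. We get more information from the
eigenvalues of $\Omega$ on a tensor product, a classical device (see \cite{ko}).

\begin{lm}\label{lm:cas}
If $L$ is a composition factor of the $G$-module $H^i(X,\co(k))$, then $t(L)$ and $-t'(L)$
belong to the set
\[
 \Sigma=\{-h_l\}\cup\{\,k-h_{j-1},\ h_j-\kappa-k\mid 1\le j\le l\,\}.
\]
\end{lm}
\begin{proof}
The Levi subalgebra of $\mathfrak p$ is
$\mathfrak l=\bigoplus_j\mathfrak{gl}(R_j/R_{j-1})\oplus\mathfrak{osp}(V^\natural)$.
On vectors killed by the nilradical, $\Omega$ acts as $\Omega_{\mathfrak l}+z$, where $z$ is
central in $\mathfrak l$, acts on $R_j/R_{j-1}$ by $\kappa-h_{j-1}-h_j$, and kills
$V^\natural$. The element $\Omega_{\mathfrak l}$ acts by $h_j-h_{j-1}$ on $R_j/R_{j-1}$ and
on its dual, and by $\kappa-2h_l$ on $V^\natural$. Let $c$ be the scalar by which $\Omega$
acts on sections of $\co(k)$. It follows that $\Omega$ acts on sections of $E\otimes\co(k)$
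by $c+\kappa+2x$, where
\[
 x=\begin{cases} k-h_{j-1}, & E=(R_j/R_{j-1})^*,\\
 -h_l, & E=V^\natural,\\
 h_j-\kappa-k, & E=R_j/R_{j-1}.\end{cases}
\]
These bundles $E$ are the successive quotients of a filtration of $V\otimes\co_X$. Hence the
eigenvalues of $\Omega$ on $V\otimes H^i(X,\co(k))=H^i(X,V\otimes\co(k))$ lie in
$c+\kappa+2\Sigma$. The same is true for the subquotient $V\otimes L$.

Take a Borel subalgebra on which $\tau$ has non-negative weights. The top $\tau$-weight space
of $L$ contains a highest vector, say of weight $\nu$, and $V$ has a highest vector of weight
$\esi_1$. On their tensor product, $\Omega$ acts by
$c+\kappa+2(\nu,\esi_1)=c+\kappa+2t(L)$. Thus $t(L)\in\Sigma$. The same argument with
$\tau'$ and $\delta_1$ gives $-t'(L)\in\Sigma$.
\end{proof}

We say that $X$ is \emph{stable} if all $h_j$ lie in the closed interval with endpoints $0$
and $\kappa$. This property is not affected by a change of parity.

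\begin{cor}\label{cor:triv}
If $X$ is stable, then $\g$ acts trivially on $H^\bullet(X,\co_X)$.
\end{cor}
\begin{proof}
For $mn=0$, this is classical. Let $mn\ne0$, and choose the parity so that $\kappa\ge0$.
Then $\alpha\ge3$, so $\tau$ is defined. For $k=0$, the set $\Sigma$ has no positive
elements. Hence all composition factors are trivial. As $G_\ev$ is reductive, $\g_\ev$ acts
by zero, and so does $\g_\od=[\g_\ev,\g_\od]$.
\end{proof}

\begin{lm}\label{lm:sph}
Let $E$ be a finite-dimensional $G$-module on which $\mathcal Z$ acts as on the trivial
module. Then the number of trivial composition factors of $E$ equals $\dim E^{\g_\ev}$.
\end{lm}
\begin{proof}
The $G$-module $I=U(\g)/U(\g)\g_\ev$ is finite-dimensional, and it represents the exact
functor of $G_\ev$-invariants. Hence $I$ is projective and $\End_G(I)=I^{G_\ev}$. We claim
that $\mathcal Z\to\End_G(I)$ is onto. It suffices to check this for the associated graded map
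$S(\g)^G\to(\bigwedge\g_\od)^{G_\ev}$. Identify $\g$ with $\g^*$, and let
$x=\left(\begin{smallmatrix}0&\phi^*\\ \phi&0\end{smallmatrix}\right)$ be the generic element
of $\g_\od$, with anticommuting entries. By the first fundamental theorems for $O_m$ and
$Sp_{2n}$ \cite{gw}, the invariants in $\bigwedge(V_\ev\otimes V_\od)$ are spanned by complete
contractions, i.e., by products of the elements $\operatorname{tr}(\phi^*\phi)^j$, $j\ge1$.
Since $2\operatorname{tr}(\phi^*\phi)^j=\operatorname{str}(x^{2j})$, the claim follows.

Consequently, the summand of $I$ with trivial generalised central character has a local
endomorphism ring. It is an indecomposable projective module, so it has a unique simple
quotient, which is $\BC$. Thus, a composition factor of $E$ with a non-zero
$G_\ev$-invariant vector is trivial. Twisting by the characters of $G/G^\circ$, we obtain the
same for $\g_\ev$-invariant vectors. It remains to use the exactness of
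$E\mapsto E^{\g_\ev}$.
\end{proof}

\section{Stable flag supervarieties and compact homogeneous spaces}\label{sect:stable}

\subsection{Statement of the result}
Note that $2(e_1+\dots+e_l)+\mu(V^\natural)\le\mu(V)$, so that the quotient below, formed
with the block diagonal embedding, makes sense.

\begin{thm}\label{thm:stable}
If $X$ is stable, then $\g$ acts trivially on $H^\bullet(X,\co_X)$, and there is an
isomorphism of graded algebras
\[
 H^\bullet(X,\co_X)\simeq
 \Hs\bigl(\rO_{\mu(V)}/(\rU_{e_1}\times\dots\times\rU_{e_l}\times\rO_{\mu(V^\natural)})\bigr).
\]
\end{thm}

\subsection{Homological facts}
Let $H$ be a connected affine algebraic supergroup and $K$ a maximal reductive subgroup of
$H_\ev$. The rational cohomology $H^\bullet(H,E)$ is computed by the relative
Chevalley--Eilenberg complex
\[
 C(H;E)=\Hom_K\bigl(\textstyle\bigwedge^\bullet(\mathfrak h/\mathfrak k),E\bigr),
\]
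with exterior powers taken in the super sense. Indeed, $H/K$ is an affine superspace, and its
de~Rham complex is an injective resolution of $\BC$. If $H_\ev$ is reductive, then $C(H;\BC)$
is the algebra $\Inv(H)=\BC[\mathfrak h_\od]^{H_\ev}$ of ordinary polynomial invariants, with
zero differential \cite{bkn}.

In this subsection, $\Gamma$ is either $G^\circ$ or a general linear supergroup. Then
$\Inv(\Gamma)=\BC[f_1,\dots,f_p]$ is a polynomial algebra with generators of even degrees; we
recall them in Subsection~\ref{subs:proof1}. Let $Q\subset\Gamma$ be a parabolic subgroup with
Levi subgroup $\bar Q$. A central one-parameter subgroup of $\bar Q$ has positive weights on
the nilradical. Therefore $C(Q;\BC)=\Inv(\bar Q)$. The differential graded algebra
$\ca=C(Q;\BC[\Gamma])$ is the relative de~Rham complex of the affine space bundle
$\Gamma/\bar Q_\ev\to\Gamma/Q$, whose total space is affine. Its cohomology is
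$H^\bullet(\Gamma/Q,\co)$, compatibly with products and with the action of $\Gamma$. The
inclusion $\BC\subset\BC[\Gamma]$ induces the \emph{characteristic map}
$H^\bullet(Q,\BC)\to H^\bullet(\Gamma/Q,\co)$, whose image consists of $\Gamma$-invariants.

The following is an algebraic version of the Eilenberg--Moore argument.

\begin{prop}\label{pr:EM}
If\/ $\Gamma$ acts trivially on $H^\bullet(\Gamma/Q,\co)$, then there is an algebra isomorphism
\[
 H^\bullet(\Gamma/Q,\co)\simeq\Tor^{\Inv(\Gamma)}_\bullet(\Inv(\bar Q),\BC),
\]
where the part of\/ $\Tor_i$ of polynomial degree $j$ is placed in degree $j-i$. The image of
the characteristic map corresponds to $\Tor_0$.
\end{prop}
\begin{proof}
For a bounded below complex $E$ of $\Gamma$-modules, form the Koszul complex
\[
 \ck(E)=C(\Gamma;E)\otimes\textstyle\bigwedge(y_1,\dots,y_p),\qquad dy_i=f_i .
\]
Killing the $y_i$ and the cochains of positive degree, we get a natural map
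$\ck(E)\to E^{\Gamma_\ev}\subset E$. The functor $\ck$ is exact and preserves
quasi-isomorphisms, and $\ck(\BC)\to\BC$ is a quasi-isomorphism. The cohomology of $\ca$ is a
finite sum of trivial modules. Induction on its truncations shows that $\ck(\ca)\to\ca$ is a
quasi-isomorphism. This map is multiplicative.

On the other hand, $C(\Gamma;\ca)=C(\Gamma\times Q;\BC[\Gamma])$, and
$\Gamma=(\Gamma\times Q)/Q$ is affine. By Shapiro's lemma, restriction to the diagonal copy of
$Q$, followed by evaluation at $1\in\Gamma$, is a quasi-isomorphism
$C(\Gamma;\ca)\to C(Q;\BC)=\Inv(\bar Q)$. It is a map of $\Inv(\Gamma)$-algebras, and it is the
identity on the subcomplex $\ca^\Gamma=C(Q;\BC)$. Hence
$\ck(\ca)\to\Inv(\bar Q)\otimes\bigwedge(y_1,\dots,y_p)$ is a quasi-isomorphism of algebras.
Both assertions follow.
\end{proof}

We also need a form of the Leray--Hirsch theorem.

\begin{lm}\label{lm:LH}
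Let $Q'\subset Q$ be parabolic subgroups of $G^\circ$. Suppose that the characteristic map
$H^\bullet(Q',\BC)\to A=H^\bullet(Q/Q',\co)$ is onto. Then
$H^\bullet(G^\circ/Q',\co)\simeq A\otimes H^\bullet(G^\circ/Q,\co)$ as graded $\g$-modules,
with trivial action on $A$.
\end{lm}
\begin{proof}
A homogeneous basis of $A$ lifts to $\g$-invariant classes $\xi_i$ on $G^\circ/Q'$. The
fibration $\pi:G^\circ/Q'\to G^\circ/Q$ is Zariski locally trivial, and the $\xi_i$ restrict
to a basis on every fibre. Hence they define an isomorphism
$\bigoplus_i\co[-\deg\xi_i]\to R\pi_*\co$. The induced map on cohomology is
$(\eta_i)\mapsto\sum\xi_i\,\pi^*\eta_i$, which is $\g$-linear.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:stable}}\label{subs:proof1}
The compact space in the theorem has as many components as $X$. So we compare one component
$G^\circ/Q$ of $X$ with $K/K'$, where $K=\mathrm{SO}_{\mu(V)}$ and
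$K'=\prod_j\rU_{e_j}\times\mathrm{SO}_{\mu(V^\natural)}$. By H.~Cartan's theorem \cite{ca},
$\Hs(K/K')$ is the algebra $\Tor^{\Hs(BK)}_\bullet(\Hs(BK'),\BC)$. In view of
Corollary~\ref{cor:triv} and Proposition~\ref{pr:EM}, it suffices to identify the restriction
$\Inv(G^\circ)\to\Inv(\bar Q)$ with $\Hs(BK)\to\Hs(BK')$. Here
$\bar Q=\prod_jGL(R_j/R_{j-1})\times OSp(V^\natural)^\circ$.

For $x\in\g_\od$, we have $x^2\in\mathfrak{so}_m\oplus\mathfrak{sp}_{2n}$. By classical
invariant theory \cite{gw}, the two components of $x^2$ give isomorphisms
\[
 \BC[\g_\od]^{Sp_{2n}}\simeq\BC[\mathfrak{so}_m]\quad(m\le2n+1),\qquad
 \BC[\g_\od]^{SO_m}\simeq\BC[\mathfrak{sp}_{2n}]\quad(m\ge2n+1).
\]
Therefore $\Inv(G^\circ)$ is freely generated by the coefficients $p_i$,
$1\le i\le\mu(V)/2$, of
\[
 p(z)=\det(1+zx^2|_{V_\ev})=1+\textstyle\sum_ip_iz^{2i},\qquad\deg p_i=4i,
\]
except that for even $\mu(V)$ the last one is replaced by its square root, a Pfaffian. This
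is the algebra $\Hs(BK)$. The same applies to $V^\natural$. Likewise,
$\Inv(GL(R_j/R_{j-1}))$ is freely generated by $e_j$ elements of degrees $2,4,\dots,2e_j$,
namely the coefficients of $c_j(z)=\det(1+zx^2|_{(R_j/R_{j-1})_\ev})$. This is
$\Hs(B\rU_{e_j})$.

For both pairs of groups, restriction is given by
\[
 p(z)\mapsto p^\natural(z)\,\textstyle\prod_jc_j(z)c_j(-z).
\]
The target is a domain. Hence this formula determines the image of the Pfaffian up to a
sign, which can be absorbed in the choice of the generator. \qed

\begin{ex}
If $0<u=\kappa$ and $2u\le\alpha$, then the cohomology of the structure sheaf of $X_{u|0}(V)$
is that of the Stiefel manifold $\rO_\beta/\rO_{\beta-u}$. The real dimension of this manifold
equals $\dim X_\red$. For the supervariety of Lagrangian $0|2$-planes in $\BC^{3|4}$, we get
the cohomology of $\mathrm{SO}_3$.
\end{ex}

\section{Isotropic super Grassmannians outside the stable range}\label{sect:gr}

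\subsection{Statement of the main result}
Let $X=X_{r|s}(V)$. Choose the parity so that $r\ge s$, and put
\[
 u=r-s,\qquad b=\alpha-2u,\qquad N=u-\kappa=\beta-b-u .
\]
Then $X$ is stable if and only if $u=0$ or $N\le0$. \emph{Throughout this section, we assume
that $u\ge1$ and $N\ge1$.} Then $\alpha,\beta\ge2$, so that $mn\ne0$ and both $\tau$ and $\tau'$
are defined. For $0\le k\le\min\{u,N\}$, set
\begin{gather*}
 \Lambda_k=\sum_{j=1}^k\bigl((N+1-j)\esi_j+(u-j)\delta_j\bigr),\qquad
 d_k=\sum_{j=1}^k(b+u-j),\\
 a_k=\begin{cases}\text{the largest odd integer}\le b+u-k,&\text{if }k<\min\{u,N\},\\
 b+u-k,&\text{if }k=\min\{u,N\}.\end{cases}
\end{gather*}
Let $L_k$ be the simple $G$-module containing a $\be$-highest vector of weight $\Lambda_k$;
its existence is part of the theorem. Thus $L_0=\BC$. By Clifford theory, $L_k$ is either a
simple $\g$-module or the sum of two conjugate ones.

\begin{thm}\label{thm:main}
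We have
\[
 \sum_{i\ge0}\,[H^i(X,\co_X)]\,q^i=
 \Poi\bigl(\rO_b/(\rU_s\times\rO_{b-2s})\bigr)\cdot
 \sum_{k=0}^{\min\{u,N\}}q^{d_k}\,\Poi(\rO_{a_k}/\rO_b)\,[L_k].
\]
\end{thm}

\noindent
The space $\rO_b/(\rU_s\times\rO_{b-2s})$ is the variety of isotropic $s$-planes in the
orthogonal space $\BC^b$. For $a>b$, the polynomial $\Poi(\rO_a/\rO_b)$ is the product
$\prod_{b<2j<a}(1+q^{4j-1})$, multiplied by $1+q^b$ if $b$ is even, and by $1+q^{a-1}$ if $a$
is even.

\begin{cor}
The superalgebra $\g$ acts trivially on the cohomology of the structure sheaf of an isotropic
super Grassmannian if and only if the latter is stable. Otherwise, the first degree with a
non-trivial action is $b+u-1$.
\end{cor}

\subsection{Reduction to even subspaces}
A factorisation of the following kind was found in \cite{ss1} for general linear supergroups,
by another method.

\begin{prop}\label{pr:red}
There is an isomorphism of graded $\g$-modules
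\[
 H^\bullet(X_{r|s}(V),\co)\simeq
 \Hs\bigl(\rO_b/(\rU_s\times\rO_{b-2s})\bigr)\otimes H^\bullet(X_{u|0}(V),\co).
\]
\end{prop}
\begin{proof}
We may assume that $s\ge1$. Let $Y$ be the supervariety of isotropic flags $T\subset R$ with
$\dim T=u|0$ and $\dim R=r|s$. The fibre $F$ of $Y\to X_{r|s}(V)$ is the Grassmannian of
$u|0$-planes in $\BC^{u+s|s}$. Filtering $\co_F$ by the powers of the ideal of $F_\red$, we
obtain
\[
 \textstyle\bigwedge(T\otimes\BC^s)=\bigoplus_{\lb_1\le s}\bS_\lb T\otimes\bS_{\lb'}\BC^s .
\]
By Bott's theorem \cite{bo}, $\bS_\lb T$ has no cohomology on the Grassmannian of $u$-planes
in $\BC^{u+s}$ if $1\le\lb_1\le s$. Hence $H^\bullet(F,\co)=\BC$, and
$H^\bullet(X_{r|s}(V),\co)=H^\bullet(Y,\co)$.

Now project $Y$ to $X_{u|0}(V)$, which is connected, since $b\ge2s>0$. The fibre is
$X_{s|s}(T^\perp/T)$, and it is stable. The summands of $T^\perp/T$ have sizes $b<\beta$. By
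Theorem~\ref{thm:stable}, the cohomology of the fibre is
$\Hs(\rO_b/(\rU_s\times\rO_{b-2s}))$. These two compact groups have the same rank, so only
$\Tor_0$ is non-zero in Proposition~\ref{pr:EM}. Therefore Lemma~\ref{lm:LH} applies to each
component of $Y$.
\end{proof}

In the rest of the section, $s=0$ and $X=X_{u|0}(V)$. The variety $X_\red$ consists of the
isotropic $u$-planes in $V_\ev$. The filtration of $\co_X$ by the powers of the ideal of
$X_\red$ has associated graded sheaf $\bigwedge(R\otimes V_\od)$. As in \cite{ss1}, this gives
a $G_\ev$-equivariant spectral sequence
\begin{equation}\label{eq:ss}
 E_1=\bigoplus_\lb H^\bullet(X_\red,\bS_\lb R)\otimes\bS_{\lb'}V_\od
 \ \Longrightarrow\ H^\bullet(X,\co_X).
\end{equation}

\subsection{The trivial composition factors}

\begin{prop}\label{pr:inv}
Let $a$ be the largest odd integer $\le b+u$. Then
$H^\bullet(X,\co_X)^{\g_\ev}\simeq\Hs(\rO_a/\rO_b)$ as graded algebras.
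\end{prop}
\begin{proof}
We have $b\le a\le b+u<\beta$. Choose a non-degenerate subspace $W\subset V_\od$ of size $a$,
and put $X^\flat=X_{u|0}(V_\ev\oplus W)\subset X$. Since $u\le\alpha-a$, the supervariety
$X^\flat$ is stable. By Theorem~\ref{thm:stable}, its cohomology is $\Hs(\rO_a/\rO_b)$, with
trivial action. Restriction to $X^\flat$ gives a map of the spectral sequences \eqref{eq:ss}.
On $E_1$, it is induced by the orthogonal projection $V_\od\to W$. We show that it is
bijective on the invariants of the respective even subalgebras. This suffices, because taking
invariants is exact.

Fix $\lb$ such that $H^\bullet(X_\red,\bS_\lb R)$ contains a non-zero invariant of the Lie
algebra of isometries of $V_\ev$. Let $(\rho_1,\rho_2,\dots)$ be the half-sum of its positive
roots. By Bott's theorem, the sequence
\begin{equation}\label{eq:bott}
 (\rho_1-\lb_u,\ \dots,\ \rho_u-\lb_1,\ \rho_{u+1},\ \dots)
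\end{equation}
is a signed permutation of $(\rho_1,\rho_2,\dots)$. In particular, $\lb_1\le\rho_1+\rho_u$.
We have to compare the invariants in $\bS_{\lb'}V_\od$ and $\bS_{\lb'}W$.

Recall from \cite{gw} that the invariants of $Sp(E)$ (resp. $O(E)$) in $\bS_{\lb'}E$ have
dimension $1$ if $\lb_1\le\dim E$ and all rows (resp. columns) of $\lb$ have even length, and
vanish otherwise. For $\lb_1<\dim E$, the groups $O(E)$ and $SO(E)$ have the same invariants.

\textbf{A) $V_\ev$ is orthogonal.} Here $\rho_1+\rho_u=b+u-1$, and $W$ is symplectic of
dimension $a-1$. If the rows of $\lb$ are even, then $\lb_1\le a-1$. Hence the two spaces of
invariants have the same dimension.

\textbf{B) $V_\ev$ is symplectic.} Here $b$ is odd, $\rho_1+\rho_u=b+u$, and $W$ is
orthogonal of dimension $a$. The number $|\lb|$ is even, because $-1\in Sp(V_\ev)$ acts on
$\bS_\lb R$ by $(-1)^{|\lb|}$. As $a$ is odd and $\lb_1<\beta=\dim V_\od$, on both sides the
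invariants of the Lie algebra are those of the full orthogonal group. Suppose that the
columns of $\lb$ are even. If $\lb_1=b+u$, then the $u$-th term of \eqref{eq:bott} is
$-\rho_1$. So the first term is not $\rho_1$, i.e., $\lb_u>0$. Then $u$ is the length of the
first column, hence even, and $a=b+u$. Thus $\lb_1\le a$ in all cases, and the dimensions
agree again.

In both cases, the invariants come from products of the $2$-tensor dual to the form, and the
projection takes this tensor for $V_\od$ to the one for $W$. Hence the map of invariants is
onto, and therefore bijective.
\end{proof}

\subsection{Extreme weight spaces}
Let $v_\pm,w_\pm\in V$ be vectors of weights $\pm\esi_1,\pm\delta_1$. Put
\[
 V'=\langle v_+,v_-\rangle^\perp,\quad V''=\langle v_+,v_-,w_+,w_-\rangle^\perp,\quad
 X'=X_{u-1|0}(V'),\quad X''=X_{u-1|0}(V''),
\]
and $G'=OSp(V')$, $G''=OSp(V'')$. Write $d=d_1=b+u-1$.

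\begin{prop}\label{pr:top}
\leavevmode
\begin{itemize}
\item[\sf (i)] The subspace of $\tau$-weight $N$ in $H^i(X,\co_X)$ is isomorphic to
$H^{i-d}(X',\co(1))$ as a $G'$-module.
\item[\sf (ii)] The subspace of $\tau'$-weight $u-1$ in $H^i(X',\co(1))$ is isomorphic to
$H^i(X'',\co_{X''})$ as a $G''$-module.
\end{itemize}
\end{prop}
\begin{proof}
(i) We estimate the weights of local cohomology along the Bia{\l}ynicki-Birula strata, as in
\cite[\S2]{te}. Let $Z\subset X$ be the smooth closed subsupervariety given by $v_+\in R$. It
is fixed by $\tau$, and $R\mapsto R'=R\cap V'$ identifies it with $X'$.

We first show that all $\tau$-weights of $H^\bullet(X\setminus Z,\co_X)$ are $\le0$. It is
enough to do this for the bundle $\mathcal E=\bigwedge(R\otimes V_\od)$ on
$(X\setminus Z)_\red$. This variety is the union of the open stratum $\{R\not\perp v_+\}$ and
the closed, possibly empty, stratum $\{R\perp v_+,\ v_+\notin R\}$. As $z\to0$, the action of
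$\tau(z)$ contracts them onto the fixed loci $\{v_-\in R\}$ and $\{R\subset V'\}$,
respectively. Each stratum $S$ is an affine space bundle over its fixed locus, and the
functions on the fibres have weights $\le0$. Along the fixed locus, the normal bundle $\cn_S$
has negative weights, and $\mathcal E$ has weights $\le0$. The only non-zero local cohomology
sheaf of $\mathcal E$ along $S$ has an exhaustive filtration with quotients
$\mathcal E\otimes\det\cn_S\otimes\operatorname{Sym}^j\cn_S$, $j\ge0$. Hence the cohomology
with supports in $S$ has weights $\le0$, as required.

Since $N>0$, the modules $H^i(X,\co_X)$ and $H^i_Z(X,\co_X)$ have the same subspace of weight
$N$. Evaluating a tangent vector $R\to V/R$ at $v_+$, we find the normal bundle of $Z$:
\[
 \cn=\begin{cases}\Hom(\BC v_+,\,V'/R'),&\text{if $V_\ev$ is orthogonal},\\
 \Hom(\BC v_+,\,V'/R'\oplus\BC v_-),&\text{if $V_\ev$ is symplectic}.\end{cases}
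\]
In both cases its rank is $d\,|\dim V_\od$. All its $\tau$-weights are $-1$, apart from one
even weight $-2$ in the symplectic case. The local cohomology sheaf $\mathcal H^j_Z(\co_X)$
vanishes for $j\ne d$. For $j=d$, its filtration by the annihilators of the powers of the ideal
of $Z$ has quotients $\Ber\cn\otimes\operatorname{Sym}^k\cn$, $k\ge0$. (In normal coordinates
$x_i|\theta_j$, the first of them is generated by $\prod\theta_j/\prod x_i$.) The weight of
$\Ber\cn$ equals $\beta-1-d=N$ in both cases, and the other quotients have smaller weights.
Finally, $\Ber\cn\simeq\Ber(V'/R')\simeq\co(1)$ as a $G'$-bundle, up to the twists that we
disregard.

(ii) The supervarieties $X''\subset X'$ have the same underlying variety. The conormal bundle
of $X''$ is the purely odd bundle $(R'\otimes w_+)\oplus(R'\otimes w_-)$. So $\co_{X'}(1)$
has a filtration, stable under $G''$ and $\tau'$, with associated graded sheaf
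\[
 \textstyle\bigwedge(R'\otimes w_+)\otimes\bigwedge(R'\otimes w_-)\otimes\co_{X''}(1).
\]
As $R'$ has rank $u-1|0$, the part of $\tau'$-weight $u-1$ is
$\det R'\otimes\co_{X''}(1)=\co_{X''}$.
\end{proof}

\begin{lm}\label{lm:simple}
Let $u\ge2$. The top $\tau$-weight space of a simple $G$-module is a simple $G'$-module. The
top $\tau'$-weight space of a simple $G'$-module is a simple $G''$-module.
\end{lm}
\begin{proof}
We have $\alpha\ge4$ and $\beta\ge3$. Hence $m\ge3$, and $G''$ meets both components of $G$
and of $G'$. Let $E$ be a non-zero $G'$-submodule of the top weight space of a simple
$G$-module $L$. Then $U(\g)E$ is $G$-stable, so it equals $L$. By the
Poincar\'e--Birkhoff--Witt theorem, its top weight space is $E$. The second assertion is
proved in the same way.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
By Proposition~\ref{pr:red}, we may assume that $s=0$. By Lemma~\ref{lm:sph} and
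Proposition~\ref{pr:inv}, the trivial composition factors contribute
$\Poi(\rO_{a_0}/\rO_b)[L_0]$. For $(X,\co_X)$, the set $\Sigma$ of Lemma~\ref{lm:cas} is
$\{-u,0,N\}$. Hence every non-trivial composition factor $L$ has $t(L)=N$. We find these
factors by induction on $u$.

If $u=1$, then $X'$ is a point. By Proposition~\ref{pr:top}(i), the subspace of $\tau$-weight
$N$ in $H^\bullet(X,\co_X)$ is a line, of weight $N\esi_1=\Lambda_1$ and of degree $d$. So
there is exactly one non-trivial factor, namely $L_1$ in degree $d_1$. Since $a_1=b$, this is
the assertion.

Let $u\ge2$. For $(X',\co(1))$, the numbers $u,\kappa$ are replaced by $u-1,\kappa-2$, and
$\Sigma=\{1-u,1,N\}$. Its only non-positive element is $1-u$. Hence \emph{every} composition
factor $L'$ of $H^\bullet(X',\co(1))$ has $t'(L')=u-1$. Let $\Phi$ be the exact functor taking
a $G$-module to its subspace of $\tau$-weight $N$ and $\tau'$-weight $u-1$. It kills the trivial
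modules. By Lemma~\ref{lm:simple}, it takes each non-trivial composition factor of
$H^i(X,\co_X)$ to a simple $G''$-module. By Proposition~\ref{pr:top},
\[
 \Phi\bigl(H^i(X,\co_X)\bigr)\simeq H^{i-d}(X'',\co_{X''}).
\]
Thus $\Phi$ matches the non-trivial factors in a composition series of $H^i(X,\co_X)$ with
all the factors in a composition series of $H^{i-d}(X'',\co_{X''})$. By the definition of
$\be$, a highest vector of weight $\nu$ in $\Phi(L)$ is a $\be$-highest vector of weight
$N\esi_1+(u-1)\delta_1+\nu$ in $L$.

The parameters $(u,b,N)$ of $X''$ are $(u-1,b,N-1)$. If $N=1$, then $X''$ is stable and
$\mu(V'')=\beta-2=b+u-1=a_1$. By Theorem~\ref{thm:stable}, the non-trivial factors
contribute $q^{d_1}\Poi(\rO_{a_1}/\rO_b)[L_1]$, as required. If $N\ge2$, then the induction
hypothesis applies to $X''$. Marking its data with two primes, we have
\[
 \Lambda_k=N\esi_1+(u-1)\delta_1+\Lambda''_{k-1},\qquad d_k=d+d''_{k-1},\qquad a_k=a''_{k-1}
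\]
for $1\le k\le\min\{u,N\}$. Hence the formula for $X''$ yields exactly the terms with $k\ge1$
of the formula for $X$. \qed

\begin{ex}\label{ex:54}
Let $X$ consist of the isotropic $2|0$-planes in $\BC^{5|4}$. Then $u=N=2$ and $b=1$, so that
\[
 H^0=\BC,\qquad H^1=0,\qquad H^2=L_1,\qquad [H^3]=[L_0]+[L_2].
\]
By Bott's theorem, the first page of \eqref{eq:ss} has dimensions $1,4,226,479$ in degrees
$0,1,2,3$. Its parts of degrees $2$ and $3$ have no common $G_\ev$-constituent. Hence the
cohomology groups have dimensions $1,0,222,479$, and the spectral sequence does not degenerate.
\end{ex}

\section{Miscellaneous remarks}\label{sect:misc}

\subsection{}\label{subs:ext}
Let $X=X_{u|0}(V)$ be connected and not stable. The Berezinian of its cotangent bundle is
$\co(N)$. By Serre duality \cite{op}, the top cohomology group of $\co_X$ is dual to
$H^0(X,\co(N))$. It is therefore a quotient of a parabolic Verma module, and it has a simple
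head. For instance, the module $H^3$ of Example~\ref{ex:54} is indecomposable, but not simple.

\subsection{}
The characters of the finite-dimensional simple $\g$-modules are known \cite{gs}. So
Theorems~\ref{thm:stable} and \ref{thm:main} determine $H^i(X_{r|s}(V),\co)$ as a
$\g_\ev$-module, and in particular its dimension, for all $i,r,s$ and $V$.

\subsection{}
The results extend to all flags with monotone superdimensions, stable or not.

\begin{prop}
Suppose that $0\le h_1\le\dots\le h_l$ and $\dim R_l=r|s$. Then, as graded $\g$-modules,
\[
 H^\bullet(X,\co_X)\simeq
 \Hs\bigl(\rU_s/(\rU_{e_1}\times\dots\times\rU_{e_l})\bigr)\otimes H^\bullet(X_{r|s}(V),\co).
\]
\end{prop}
\begin{proof}
Here $s_j=\dim(R_j)_\od$ equals $e_1+\dots+e_j$. Forget $R_1,\dots,R_{l-1}$ in turn. The fibre
at the $j$-th step is the super Grassmannian of subspaces $R_j\subset R_{j+1}$. Since
$0\le h_j\le h_{j+1}$, the group $GL(R_{j+1})$ acts trivially on its cohomology, which is
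$\Hs(\rU_{s_{j+1}}/(\rU_{s_j}\times\rU_{e_{j+1}}))$ \cite[Theorem\,1.2(a)]{ss1}. The invariants
of the Levi subgroup form a free module over $\Inv(GL(R_{j+1}))$, because
$s_j+e_{j+1}=s_{j+1}$. By Proposition~\ref{pr:EM}, the characteristic map is onto. Now apply
Lemma~\ref{lm:LH} at each step.
\end{proof}

\end{document}
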